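# A short proof of Otoba's theorem on Hirzebruch surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Otoba constructed $U(2)$-invariant metrics of every constant scalar curvature on each Hirzebruch surface. He proved that every critical metric in his class is either one of these or Bach flat, but not both. We give a short proof of both statements. The metrics are written down in terms of a single cosine. The only curvature computed is the Ricci tensor, and one explicit variation replaces the calculation of the Weyl and Bach tensors.

## 1. The theorem

Fix an integer $m\ge1$. Let $S^3\subset\mathbb C^2$ and $S^2\subset\mathbb R^3$ be the unit spheres. Let $\mathrm{rot}_s$ be the rotation of $S^2$ through the angle $s$ about the vertical axis; "rotation" always refers to these maps. As a smooth bundle, the $m$-th Hirzebruch surface is
$$
\Sigma_m=(S^3\times S^2)\big/\big((pe^{is},y)\sim(p,\mathrm{rot}_{ms}\,y)\big),\qquad \pi_m[p,y]=[p]\in\mathbb{CP}^1 .
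$$
The group $U(2)$ acts through the first factor, with kernel $\mathbb Z/m\mathbb Z$. Call a smooth metric on $\Sigma_m$ *admissible* if

* **(I)** $\pi_m$ is a Riemannian submersion onto $\mathbb{CP}^1$ with a metric of area $\pi$, and
* **(II)** $U(2)$ acts by isometries.

Two metrics are *equivalent* if they differ by a $U(2)$-equivariant diffeomorphism that maps each fibre to itself. Such maps preserve admissibility and criticality, so metrics can only be classified up to equivalence. In [O] this identification is built into the choice of coordinates.

Write $R_g$ for the scalar curvature. The *linear* curvature functionals are $E(g)=\mathrm{Vol}(g)^{-1/2}\int R_g\,dV$ and its restriction $Y$ to a conformal class. The *quadratic* ones are $a\mathcal W+b\rho+c\mathcal S$, where, with tensor norms,
$$
\mathcal W=\int|W|^2dV,\qquad \rho=\int|\mathrm{Ric}|^2dV,\qquad \mathcal S=\int R_g^2\,dV .
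$$
The multiples of $\mathcal W-2\rho+\frac23\mathcal S$ are constant by Chern–Gauss–Bonnet, so every metric is critical for them. We call them *trivial* and exclude them, as [O] tacitly does.

**Theorem (Otoba).**

**(a)** *For every $R\in\mathbb R$ there is an admissible metric $g_m(R)$ on $\Sigma_m$ with constant scalar curvature $R$. It is unique up to equivalence.*

**(b)** *An admissible metric that is critical for a linear or nontrivial quadratic curvature functional is Bach flat or equivalent to some $g_m(R)$.*

**(c)** *No $g_m(R)$ is Bach flat. More generally, no $g_m(R)$ is critical for $\mathcal W+\tau\mathcal S$, for any $\tau\in\mathbb R$.*

Part (a) contains Theorem 1.1 of [O]. Parts (b) and (c) contain Theorem 1.2 of [O].

### Previous work

Otoba [O] uses the ansatz of Page and Bérard-Bergery with an arclength parameter. He reduces (a) to a free boundary problem for the nonlinear Duffing equation. For (c) he computes the full curvature tensor, two covariant derivatives of the Ricci tensor, and then the Bach tensor. Otoba and Petean [OP] extend the existence statement to other sphere bundles, using connection metrics and Jacobi elliptic functions.

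Replacing arclength by a momentum coordinate is a standard device in Kähler geometry; see Hwang and Singer [HS]. Naff and Weber [NW, Proposition 1.1] give local curvature formulas for $U(2)$-invariant metrics in the coordinate used below (their $z$ is our $2x$). In particular, they show that the scalar curvature is a linear expression in the profile function. Their formula for the Bach tensor would also yield (c), and this is the shortest earlier route I know. Its derivation uses two conformal Kähler structures, LeBrun's ansatz, Derdziński's formula for the Weyl tensor of a Kähler surface, and variations of $\mathcal W$.

### What is new

The theorem is Otoba's. The coordinate and the idea of varying the profile appear in [NW], and the argument for (b) is standard. The contribution here is a complete proof with two simplifications.

1. The boundary problem is solved in elementary closed form. Existence and uniqueness in (a) reduce to writing $\frac{R-8}{2}+i\sqrt2\,m$ in polar form. No nonlinear differential equation or elliptic function appears.
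2. Part (c) follows from one variation that fixes $\mathcal S$ to first order and increases $\rho$. It needs only the four Ricci eigenvalues, which take a few lines to find. We compute neither the Weyl tensor nor the Bach tensor, and we use no complex or Kähler geometry.

No result of [O], [OP] or [NW] is used.

## 2. Standard facts

Besides the Gauss and Riccati equations for hypersurfaces, we use three classical facts.

**(F1) Surfaces of revolution.** Away from the poles, a smooth rotation-invariant metric on $S^2$ has the form
$$dt^2+r(t)^2d\vartheta^2,\qquad 0<t<\ell.$$
Here rotations translate $\vartheta$, and $(t,\vartheta)$ and $(\ell-t,\vartheta)$ are geodesic polar coordinates about the two poles. (Rotate a minimizing geodesic between the poles; it meets every orbit once, orthogonally.) Consequently $r(0)=r(\ell)=0$ and $\dot r(0)=-\dot r(\ell)=1$. Matching polar coordinates shows that $r$ determines the metric up to a diffeomorphism of $S^2$ commuting with rotations.

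**(F2) Milnor's formula** [M, Theorem 4.3]. Suppose a left-invariant orthonormal frame on a three-dimensional Lie group satisfies $[e_2,e_3]=\lambda_1e_1$ and its cyclic permutations. Put $\mu_i=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$. Then the Ricci tensor is $\mathrm{diag}(2\mu_2\mu_3,\,2\mu_1\mu_3,\,2\mu_1\mu_2)$.

**(F3) The Weyl functional** [B, Chapters 4 and 6]. On a closed four-manifold, $\mathcal W$ is conformally invariant, and its critical points are exactly the Bach-flat metrics. The Chern–Gauss–Bonnet formula reads
$$
\mathcal W=2\rho-\tfrac23\mathcal S+32\pi^2\chi. \tag{1}
$$

## 3. Admissible metrics and their Ricci curvature

Identify $(z,w)\in S^3$ with the unit quaternion $p=z+jw$. The left-invariant fields $X_1=pj$, $X_2=pk$, $X_3=pi$ satisfy $[X_1,X_2]=2X_3$ and its cyclic permutations. Let $\sigma_1,\sigma_2,\sigma_3$ be the dual coframe.

The field $X_3$ generates the Hopf action. Its orthogonal complement $\mathrm{span}(X_1,X_2)$ induces a $U(2)$-invariant horizontal distribution $H$ on $\Sigma_m$. The vectors $X_1,X_2$ project to orthonormal vectors for the Fubini–Study metric $g_{FS}$ of area $\pi$.

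**Lemma 1.** *Restriction to the fibre $F=\{[(1,0),y]\}\cong S^2$ is a bijection from admissible metrics to smooth rotation-invariant metrics on $S^2$.*

*Proof.* A rotation-invariant metric $\hat g$ defines a metric on every fibre through the maps $y\mapsto[p,y]$. Put $\pi_m^*g_{FS}$ on $H$ and declare $H$ orthogonal to the fibres. This gives an admissible metric restricting to $\hat g$.

Conversely, let $g$ be admissible. The metric on the base is $U(2)$-invariant and has area $\pi$, so it is $g_{FS}$. The matrices $\mathrm{diag}(e^{is},1)$ act on $F$ as $\mathrm{rot}_{ms}$, so $g|_F$ is rotation-invariant. The isometry $\mathrm{diag}(1,-1)$ fixes $F$ pointwise and acts as $-1$ on $H|_F$, so $H\perp TF$. Since $U(2)$ permutes the fibres transitively, $g$ is the metric built from $g|_F$ as above. ∎

### The profile

Let $g$ be admissible. Write $g|_F$ as in (F1), and let $\gamma(t)$ be the meridian $\vartheta=0$. The map $(p,t)\mapsto[p,\gamma(t)]$ is an $m$-fold covering from $S^3\times(0,\ell)$ onto the complement of the two polar sections of $\Sigma_m$. It sends $X_3$ to $m\,\partial_\vartheta$, so on this cover
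$$
g=dt^2+\sigma_1^2+\sigma_2^2+f(t)^2\sigma_3^2,\qquad f=mr. \tag{2}
$$
Define $x$ by $dx=f\,dt$, choosing the constant so that its range is a symmetric interval $(-L,L)$. Put $\phi(x)=f^2$ and call $\phi$ the *profile* of $g$. Then
$$
g=\frac{dx^2}{\phi}+\sigma_1^2+\sigma_2^2+\phi\,\sigma_3^2. \tag{3}
$$
Dots denote $d/dt$ and primes denote $d/dx$. Since $d/dt=f\,d/dx$, we have $\dot f=\phi'/2$ and $\ddot f/f=\phi''/2$. By (F1), with boundary values understood as limits,
$$
\phi>0\ \text{ on }(-L,L),\qquad \phi(\pm L)=0,\qquad \phi'(\pm L)=\mp2m. \tag{4}
$$

**Lemma 2.** *Admissible metrics with the same profile are equivalent. Every $\phi\in C^\infty[-L,L]$ satisfying (4) is the profile of an admissible metric $g_\phi$.*

*Proof.* The profile determines $r(t)$, because $dt=dx/\sqrt\phi$ and $r=\sqrt\phi/m$. So by (F1) the two fibre metrics differ by a diffeomorphism $\Phi$ commuting with rotations. By Lemma 1, the map $[p,y]\mapsto[p,\Phi(y)]$ is an equivalence.

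For the second claim, let $\theta$ be the longitude on $S^2$ and put $x=Ly_3$. By Lemma 1 it suffices to show that
$$\hat g_\phi=\frac{dx^2}{\phi}+\frac{\phi}{m^2}\,d\theta^2$$
extends to a smooth metric at the poles. For $\phi_0=m(L^2-x^2)/L$, which satisfies (4), it is $L/m$ times the round metric. In general $\phi-\phi_0$ vanishes to second order at $\pm L$, so $\phi=\phi_0+q\phi_0^2$ with $q\in C^\infty[-L,L]$. Then $1+q\phi_0>0$ on $[-L,L]$, and
$$
\hat g_\phi=\hat g_{\phi_0}-\frac{q}{1+q\phi_0}\,dx^2+\frac{q}{m^2}\,(\phi_0\,d\theta)^2 .
$$
The one-forms $dx$ and $\phi_0\,d\theta=mL(y_1dy_2-y_2dy_1)$ are smooth on $S^2$ and vanish at the poles. Hence $\hat g_\phi$ is smooth and positive definite there. ∎

**Lemma 3.** *An admissible metric with profile $\phi$ has Ricci eigenvalues*
$$
4-2\phi,\qquad 4-2\phi,\qquad 2\phi-\tfrac12\phi'',\qquad -\tfrac12\phi''.
$$
*Consequently*
$$
R_g=8-2\phi-\phi'',\qquad
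|\mathrm{Ric}|^2=\tfrac12(\phi'')^2-2\phi\phi''+12\phi^2-32\phi+32. \tag{5}
$$

*Proof.* Use (2) and the orthonormal frame $e_1=X_1$, $e_2=X_2$, $e_3=X_3/f$, $e_4=\partial_t$. The components of $\mathrm{Ric}$ depend only on $t$. Conjugation of $S^3$ by $i$, $j$ or $k$ is an isometry that preserves $e_4$ and one of $e_1,e_2,e_3$, and reverses the other two. Hence $\mathrm{Ric}$ is diagonal.

On a slice $t=\mathrm{const}$, (F2) applies with $\lambda=(2/f,\,2/f,\,2f)$ and $\mu=(f,\,f,\,2/f-f)$. The slice therefore has Ricci eigenvalues $4-2f^2,\ 4-2f^2,\ 2f^2$.

Its principal curvatures are $(\kappa_1,\kappa_2,\kappa_3)=(0,0,\dot f/f)$. At most one is nonzero, so by the Gauss equation the intrinsic and ambient sectional curvatures agree on planes tangent to the slice. By the Riccati equation, $\sec(e_i,e_4)=-\dot\kappa_i-\kappa_i^2$. This is $0$ for $i=1,2$, and it is $-\ddot f/f=-\phi''/2$ for $i=3$. Summing sectional curvatures gives the stated eigenvalues. ∎

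## 4. Proof of the theorem

### (a) Existence and uniqueness

By (5), the scalar curvature equals the constant $R$ exactly when $\phi''+2\phi=8-R$, that is, when
$$
\phi=\tfrac{8-R}{2}+A\cos(\sqrt2\,x)+B\sin(\sqrt2\,x).
$$
Put $\alpha=\sqrt2\,L$ and impose (4). The equalities $\phi(L)=\phi(-L)$ and $\phi'(L)=-\phi'(-L)$ give $B\sin\alpha=B\cos\alpha=0$, so $B=0$. The boundary conditions then become
$$
A\cos\alpha=\tfrac{R-8}{2},\qquad A\sin\alpha=\sqrt2\,m, \tag{6}
$$
and therefore
$$
\phi(x)=A\big(\cos(\sqrt2\,x)-\cos\alpha\big),\qquad |x|\le\alpha/\sqrt2. \tag{7}
$$
The value $\alpha=\pi$ violates (6). If $\alpha>\pi$, then $\phi$ vanishes at the interior point $\sqrt2\,x=2\pi-\alpha$. Hence $0<\alpha<\pi$ and $A>0$.

Now (6) says that $(A,\alpha)$ are the polar coordinates of the point $\big(\frac{R-8}{2},\sqrt2\,m\big)$ of the upper half-plane. These exist and are unique for every $R$. For these values, (7) is smooth and satisfies (4).

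By Lemma 2, $g_m(R):=g_\phi$ is an admissible metric. Its scalar curvature equals $R$ on a dense set, hence everywhere. Any other admissible metric with scalar curvature $R$ has the same profile, so it is equivalent to $g_m(R)$. ∎

### (b) The dichotomy

Let $g$ be admissible. Put $u=R_g-\bar R$, where $\bar R$ is the mean of $R_g$, and consider $g_s=(1+su)^2g$. With $\Delta=\operatorname{div}\operatorname{grad}$, the conformal change formulas are
$$
R_{g_s}=(1+su)^{-3}\big((1+su)R_g-6s\,\Delta u\big),\qquad dV_{g_s}=(1+su)^4dV.
$$
Write $\delta$ for $d/ds$ at $s=0$. Since $\int u\,dV=0$, we obtain
$$
\delta E=2\,\mathrm{Vol}(g)^{-1/2}\!\int u^2\,dV,\qquad
\delta\mathcal S=12\int|du|^2\,dV,\qquad
\delta\mathcal W=0. \tag{8}
$$
So if $g$ is critical for $E$ or $Y$, then $R_g$ is constant.

By (1), a quadratic functional equals $a'\mathcal W+c'\mathcal S$ plus a constant, where $a'=a+b/2$ and $c'=c+b/3$. It is trivial exactly when $a'=c'=0$. Suppose $g$ is critical for a nontrivial one. If $c'=0$, then $g$ is Bach flat. If $c'\ne0$, then $R_g$ is constant by (8).

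Whenever $R_g$ is constant, (a) shows that $g$ is equivalent to some $g_m(R)$. ∎

### (c) The two cases are exclusive

Let $\phi$ be the profile (7). Choose a nonzero function $\beta\ge0$ in $C_c^\infty(-L,L)$ and put $\psi=-(\beta\phi')'$. Since $\phi'$ vanishes only at $x=0$,
$$
\int\psi\,dx=0,\qquad \int\phi\psi\,dx=\int\beta\,(\phi')^2dx>0 .
$$
For small $s$, the metrics $g_{\phi+s\psi}$ form a smooth variation of $g_m(R)$, supported away from the polar sections. By (3) they all have the same volume form, and a function $v(x)$ has integral $\frac{2\pi^2}{m}\int_{-L}^Lv\,dx$ over $\Sigma_m$.

Differentiating (5) and integrating by parts gives
$$
\delta\mathcal S=-\frac{4\pi^2R}{m}\int(\psi''+2\psi)\,dx=0,
\qquad
\delta\rho=\frac{2\pi^2}{m}\int\big(\phi''''-4\phi''+24\phi-32\big)\psi\,dx .
$$
Up to additive constants, $\phi''$ equals $-2\phi$ and $\phi''''$ equals $4\phi$. The last bracket is therefore $(4+8+24)\phi=36\phi$ plus a constant. The constant contributes nothing, because $\int\psi\,dx=0$. By (1), for every $\tau\in\mathbb R$,
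$$
\delta(\mathcal W+\tau\mathcal S)=2\,\delta\rho=\frac{144\pi^2}{m}\int\phi\psi\,dx>0 .
$$
Thus $g_m(R)$ is not critical for $\mathcal W+\tau\mathcal S$. Taking $\tau=0$ shows that it is not Bach flat. ∎
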